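# The lax Grothendieck construction for the Gray tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton's lax Grothendieck construction for $(\infty,\omega)$-categories is stated for an auxiliary product, which forces all cells above dimension one in the functor category to be strict. We prove it for the Gray tensor product itself, and with a degree of laxness chosen independently in each dimension. The main tool is a base change formula for the Gray tensor product. We also show that neither the objects nor the cells on the fibrational side can be enlarged.

## Introduction

Let $\underline\omega$ be the $(\infty,\omega)$-category of small $(\infty,\omega)$-categories. The Grothendieck construction turns a functor $F:A\to\underline\omega$ into a left cartesian fibration $\int F\to A$. Natural transformations become functors over $A$ that preserve cartesian cells. Lax transformations, that is, functors $A\otimes[1]\to\underline\omega$, become arbitrary functors over $A$.

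There are also cells of every dimension between lax transformations. The Gray tensor product prescribes what they should be: a $k$-cell is a functor $A\otimes\mathbf D_k\to\underline\omega$. These are the cells of the internal hom $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$.

The lax Grothendieck construction of Loubaton [Lou24, §4.1.4] concerns a different object. For a marked $(\infty,\omega)$-category $I$, it is an equivalence
$$\underline{\mathrm{Hom}}_\ominus(I,\underline\omega)\simeq\underline{\mathrm{LCart}}^c(I),$$
where $\ominus$ is his *enhanced Gray tensor product*. The $1$-cells on the left are lax, but the higher cells are not.

**Example.** The product $[1]\otimes\mathbf D_2$ is a $3$-category. Its top cell measures the failure of a modification to commute with the two lax transformations that it relates. The product $[1]\ominus\mathbf D_2$ is a $2$-category, in which this cell has become an identity.

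The aim of this text is to describe the whole of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$ in terms of fibrations.

### Summary of results

**Section 1** states the results that we use and proves some lemmas on inverting cells.

**Section 2** compares the Gray tensor product with pullbacks. A cell is *vertical* for a functor if its image is invertible.

**Theorem 2.2.** *Let $E\to A$ be an exponentiable functor. For every $B$, the canonical functor*
$$E\otimes B\to E\times_A(A\otimes B)$$
*is the localization at the cells $x\otimes\beta$, where $x$ is vertical and $\beta$ has positive dimension.*

For $A=1$, this is the known presentation of the cartesian product as a localization of the Gray product. See [Lou24, §3.1.3] when $B$ is an $(\infty,1)$-category, and compare [Lou25, §1.6] and [GH25].

**Section 3** contains the main result.

**Theorem 3.2.** *There is an equivalence, natural in $A$,*
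$$\textstyle\int:\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)\simeq\underline{\mathrm{LCart}}_\otimes(A).$$
*The objects on the right are the left cartesian fibrations over $A$. For $k\geq1$, the $k$-cells from $E$ to $E'$ are the functors $E\otimes\mathbf D_{k-1}\to E'$ over $A$ whose restriction to each fibre $E_a\otimes \mathbf D_{k-1}$ factors through $E_a\times\mathbf D_{k-1}$.*

Theorem 3.5 refines this. One chooses a marking $t^k$ of $A$ for every $k\geq1$, and asks the $k$-cells to be strict along $t^k$. Loubaton's theorem corresponds to the sequences in which $t^k$ consists of all cells for $k\geq2$. Our proof uses his description of the underlying $(\infty,1)$-category of lax transformations (Theorem 1.7). The new part is the description of the higher cells.

The case of an $(\infty,1)$-categorical base is treated in [HHLN], and the $(\infty,2)$-categorical case in [AGH]. Straightening for $(\infty,n)$-categories and natural transformations is due to Nuiten [Nui]. For strict $\omega$-categories, Ara and Guetta [AG] make the Grothendieck construction into a Gray $\omega$-functor. Gepner and Heine [GH26] prove a Gray-enriched straightening equivalence for $(\infty,\omega)$-categories, whose $1$-cells are natural transformations and functors preserving cartesian cells.

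**Section 4** shows that the result is optimal.

- The part covered by $\ominus$ is the whole of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$ only when $A$ is an $\infty$-groupoid (Proposition 4.1).
- The condition on fibres is equivalent to the interchange law (Proposition 4.2).
- Changing the target $\underline\omega$ cannot produce functors other than left cartesian fibrations. The targets that admit a lax Grothendieck construction are exactly the full subcategories of $\underline\omega$ (Theorem 4.3).

Finally, Corollary 4.4 straightens the cells that do not satisfy the condition on fibres.

**Cardinality hypothesis.** We fix universes $\mathbf U\in\mathbf V$. We write $\mathrm{Cat}$ for the $(\infty,1)$-category of $\mathbf V$-small $(\infty,\omega)$-categories in the sense of [Lou24]. The objects of $\underline\omega$ are the $\mathbf U$-small ones.

## 1. Preliminaries

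We write $\mathrm{Hom}$ for mapping spaces and $\underline{\mathrm{Hom}}$ for the cartesian internal hom. The globe $\mathbf D_m$ has top cell $e_m$, and $[X,1]$ is the suspension of $X$. The dimension of a cell $x$ is $|x|$. By completeness, a cell of positive dimension is invertible if and only if it is an identity. A functor is *exponentiable* if pullback along it preserves colimits.

A *marking* of $X$ is a collection of cells of positive dimension that contains the identities and is closed under equivalence and composition. It is then closed under whiskering. The invertible cells form a marking, and the preimage of a marking is a marking.

The *localization* of $X$ at a set $S$ of cells is the pushout along one copy of $\mathbf D_k\to\mathbf D_{k-1}$ for each $k$-cell of $S$. It is an epimorphism [Lou24, §2.2.1], and a functor factors through it if and only if it inverts $S$. A colimit of localizations is the localization at the images of the inverted cells. The suspension of the localization at $S$ is the localization at the cells $[s,1]$.

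### 1.1. Gray operations

**Theorem 1.1** (Campion [Cam]). *There is a biclosed monoidal structure $\otimes$ on $\mathrm{Cat}$, with unit $1$, which agrees with Steiner's product [Ste] on strict $\omega$-categories with an atomic and strongly loop-free basis.*

We denote by $\underline{\mathrm{Hom}}_\otimes(A,-)$ the right adjoint of $A\otimes-$, and by $(-)^B$ that of $-\otimes B$. Since the unit is terminal, $A\otimes B$ has projections to $A$ and $B$.

By Steiner's theory, $\mathbf D_m\otimes\mathbf D_n$ is a strict $(m+n)$-category. Its cells are composites of atoms $e\otimes e'$ and of their iterated identities. The only atom of dimension $m+n$ is $e_m\otimes e_n$. The projection to $\mathbf D_m$ sends it to the iterated identity of $e_m$. For cells $x$ of $X$ and $y$ of $Y$, we write $x\otimes y$ for the image of this atom in $X\otimes Y$.

**Lemma 1.2.** *The product $X\otimes'K$ with an $(\infty,1)$-category $K$, constructed in [Lou24, §2.3.1], is the restriction of $\otimes$.*

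*Proof.* Both products preserve colimits in each variable, so we compare them on $\Theta\times\Delta$. By [Lou24, §2.3.3], $\theta\otimes'[n]$ is strict, and $\theta\otimes'[1]$ is naturally the strict Gray cylinder. The spine of $[n]$ then gives isomorphisms $\theta\otimes'[n]\cong\theta\otimes[n]$, natural in $\theta$.

Naturality in $[n]$ is now a property. It holds if two natural transformations $\theta\otimes[1]\to\theta\otimes[n]$ that agree on both ends are equal. We check this on $\theta=\mathbf D_k$ by induction. The two chain maps agree on all generators except possibly $e_k\otimes e_1$. They agree on this one too, because the differential of the complex of $\mathbf D_k\otimes[n]$ is injective in degree $k+1$. ∎

**Proposition 1.3** ([Lou24, §2.3.1, §2.3.3, §3.1.3]).

1. *Naturally in $X$, and compatibly with the projections to $[X,1]$, the object $[X,1]\otimes[1]$ is the colimit of*
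$$[1]\vee[X,1]\leftarrow[X\otimes\{0\},1]\to[X\otimes[1],1]\leftarrow[X\otimes\{1\},1]\to[X,1]\vee[1],$$
*where the outer maps are whiskerings.*
2. *Naturally in $b\in\Theta$ and $[n]\in\Delta$, the globular sum $[b,n]$ is obtained from $b\otimes[n]$ by collapsing each $b\otimes\{k\}$ to a point. The same holds for $[X,1]$ and any $X$.*
3. *The functor $X\otimes[1]\to X\times[1]$ is the localization at the cells $x\otimes e_1$ with $|x|>0$.*

**Proposition 1.4** (Barwick–Schommer-Pries). *Every functor from a finite-dimensional object of $\mathrm{Cat}$ to a globe is exponentiable.*

*Proof.* In $(\infty,n)$-categories this is axiom (C3) of [BSP], which is verified there for $\Theta_n$-spaces. In $\mathrm{Cat}$, it suffices that pullback preserve the colimits expressing the Segal and completeness conditions. Each of these lies in some finite dimension $n$, and the inclusion of $(\infty,n)$-categories preserves limits and colimits. ∎

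### 1.2. Left cartesian fibrations

**Definition 1.5.** A *fibration* is a functor $E\to A$ with $\mathbf U$-small fibres that underlies a left cartesian fibration over the fully marked $A^\sharp$ [Lou24, §3.2.2]. The marked cells of $E$ are determined by the functor and are called *cartesian*. We denote by $\mathrm{Fib}(A)$ the full subcategory of $\mathrm{Cat}_{/A}$ spanned by the fibrations.

A cell of a pullback of $E$ is cartesian if and only if its image in $E$ is. A vertical cell is cartesian if and only if it is invertible.

**Theorem 1.6** ([Lou24, §3.2.2–3.2.4]).

1. *Fibrations are exponentiable.*
2. *Let $p:E\to A$ be a left cartesian fibration, and $x,y$ objects of $E$. Then $\hom_E(x,y)\to\hom_A(px,py)$ is a right cartesian fibration. Whiskering with the cartesian lift $x\to f_!x$ of $f$ identifies $\hom_{E_{py}}(f_!x,y)$ with its fibre over $f$. The dual statement holds for right cartesian fibrations.*
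3. *For any $X\to A$, the target projection $X^\flat\times_{A^\sharp}(A^\sharp)^{[1]^\sharp}\to A^\sharp$ is the free left cartesian fibration on $X$. Here $\flat$ is the minimal marking and the exponent is right adjoint to the marked Gray cylinder.*
4. *Left cartesian fibrations over $A^\sharp$ are closed under colimits of marked $(\infty,\omega)$-categories over $A^\sharp$.*

**Theorem 1.7** (Lax univalence, [Lou24, §4.1.3]). *There is an equivalence*
$$\mathrm{Hom}(A\otimes[n],\underline\omega)\simeq\mathrm{Hom}([n],\mathrm{Fib}(A)),$$
*natural in $A$ and $[n]$, which is the Grothendieck construction for $n=0$. For $n=1$ and a cell $a$ of positive dimension, a lax transformation inverts $a\otimes e_1$ if and only if the corresponding functor preserves the cartesian cells over $a$.*

The first assertion is the case $I=A^\flat$ of the cited result. The second is the case of a globe whose top cell is marked.

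### 1.3. Markings and localizations

**Lemma 1.8.** *Let $X=\operatorname{colim}X_i$ and $m>0$. A marking $s$ of $X$ that contains the images of all $m$-cells of all $X_i$ contains all $m$-cells of $X$.*

*Proof.* Let $X'\subset X$ be the subpresheaf on $\Theta$ of the maps $\theta\to X$ that send every $m$-cell into $s$. Every $m$-cell of $\theta$ is a composite of $m$-cells of the globes of its spine. Hence $X'$ satisfies the Segal conditions. It inherits completeness from $X$. All the maps $X_i\to X$ factor through the monomorphism $X'\to X$, which therefore has a section and is an equivalence. ∎

**Lemma 1.9.** *Let $s$ be a marking of $X\otimes Y$.*

1. *For a fixed cell $y$, the cells $x$ of positive dimension with $x\otimes y\in s$ form a marking of $X$. The symmetric statement also holds.*
2. *Suppose that $X$ is an $(\infty,m)$-category and $Y$ an $(\infty,n)$-category, with $m+n>0$. If $s$ contains all $x\otimes y$ with $|x|=m$ and $|y|=n$, then it contains all $(m+n)$-cells.*

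*Proof.* (2) holds for globes by the description of $\mathbf D_i\otimes\mathbf D_j$. The general case follows from Lemma 1.8, since $X$ and $Y$ are iterated colimits of globes of dimension at most $m$ and $n$.

For (1), put $m=|x|$ and $n=|y|$. If $x$ is an identity, then $x\otimes y$ comes from $\mathbf D_{m-1}\otimes\mathbf D_n$ and is an identity. If $x=x'\circ_jx''$, then $x\otimes y$ comes from $(\mathbf D_m\amalg_{\mathbf D_j}\mathbf D_m)\otimes\mathbf D_n$, and we apply Lemma 1.8 and (2). ∎

In particular, a functor inverts $(x\otimes y)\otimes z$ if and only if it inverts $x\otimes(y\otimes z)$. Both conditions say that it inverts all top-dimensional cells of the corresponding product of three globes. We omit these brackets from now on.

**Lemma 1.10.**

1. *A functor out of $[X,1]\otimes[1]$ inverts $[x,1]\otimes e_1$ if and only if it inverts the image of the cell $[x\otimes e_1,1]$ of $[X\otimes[1],1]$.*
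2. *If $f$ is the localization at $S$, then $f\otimes[1]$ is the localization at the cells $s\otimes0$, $s\otimes1$ and $s\otimes e_1$, for $s\in S$.*

*Proof.* (1) We may take $X=\mathbf D_m$ and $x=e_m$. In Proposition 1.3(1), only the middle term has non-identity $(m+2)$-cells. By Lemmas 1.8 and 1.9, both conditions say that all $(m+2)$-cells are inverted.

(2) It suffices to treat $f:\mathbf D_k\to\mathbf D_{k-1}$. For $k=1$, the square $[1]\otimes[1]$ is the colimit of $[2]\leftarrow[1]\to\mathbf D_2\leftarrow[1]\to[2]$. Inverting $e_1\otimes0$ and $e_1\otimes1$ gives $\mathbf D_2$, and inverting the $2$-cell then gives $[1]$.

Assume the result for $f$. By Proposition 1.3(1), $[f,1]\otimes[1]$ is a colimit of five localizations. The inverted cells are $e_{k+1}\otimes0$ and $e_{k+1}\otimes1$, whiskerings of these, and $[e_k\otimes e_1,1]$. We conclude by (1). ∎

**Lemma 1.11.** *Let $m>i$, and let $(x,y)$ be an $m$-cell of a fibre product $T\times_{\mathbf D_i}T'$ lying over the iterated identity of $e_i$. Let $x^-$ and $y^+$ be the $m$-dimensional iterated identities of the $i$-source of $x$ and the $i$-target of $y$. Then*
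$$(x,y)\simeq(x,y^+)\circ_i(x^-,y).$$

*Proof.* All four cells have the same image in the strict object $\mathbf D_i$, so both factors are cells of the fibre product. The formula is the unit law in each coordinate. ∎

## 2. Base change for the Gray tensor product

**Definition 2.1.** For $p:E\to A$, put $E_B:=E\times_A(A\otimes B)$. The projection to $E$ and the functor $p\otimes B$ define
$$\phi_{p,B}:E\otimes B\to E_B .$$
A functor out of $E\otimes B$ is *strict on* a cell $x$ of positive dimension if it inverts $x\otimes\beta$ whenever $|\beta|>0$. By Lemma 1.9, these cells $x$ form a marking.

This section is devoted to the following theorem.

**Theorem 2.2.** *Let $p$ be exponentiable. Then $\phi_{p,B}$ is an epimorphism, and a functor out of $E\otimes B$ factors through it if and only if it is strict on the vertical cells.*

**Corollary 2.3.** *Let $p$ be a fibration. A functor out of $E\otimes B$ factors through $E_B$ if and only if its restriction to each $E_a\otimes B$ factors through $E_a\times B$.*

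*Proof.* Apply the theorem to $p$ and to each $E_a\to1$. It remains to show that a marking $s$ containing the positive-dimensional cells of the fibres contains every vertical $m$-cell. We argue by induction on $m$, for left and right cartesian fibrations simultaneously.

A vertical $1$-cell lies in a fibre. For $m>1$, a vertical $m$-cell is a vertical $(m-1)$-cell of some $q:\hom_E(x,y)\to\hom_A(px,py)$. By Theorem 1.6(2), the cells of the fibres of $q$ are whiskerings of cells of fibres of $p$, so they lie in $s$. The induction hypothesis applies to $q$ and the marking induced by $s$. ∎

**Example 2.4.** The theorem fails for the inclusion $[1]\to[2]$ of the long edge. Only identities are vertical. Yet between the extreme objects there are two $1$-cells in $[1]\otimes[1]$ and three in $[1]\times_{[2]}([2]\otimes[1])$.

The same count shows that a lemma of [Lou24, §1.2.5], which asserts that such squares are cartesian, needs a stronger hypothesis. It serves there to construct the map $(X\otimes K)\otimes L\to X\otimes(K\times L)$, which associativity of $\otimes$ provides directly.

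We turn to the proof of the theorem. Call a pair $(p,B)$ *good* if $\phi_{p,B}$ is an epimorphism and every functor that is strict on the vertical cells factors through it.

**Lemma 2.5.** *The functor $\phi_{p,B}$ is always strict on the vertical cells. If $\phi_{p,B}$ is the colimit of a diagram $\phi_{p_i,B_i}$ induced by maps $(p_i,B_i)\to(p,B)$ from good pairs, then $(p,B)$ is good.*

*Proof.* Let $x$ be vertical and $|\beta|>0$. The image of $x\otimes\beta$ in $E$ is an identity for reasons of dimension. Its image $px\otimes\beta$ in $A\otimes B$ is an identity by Lemma 1.9. This proves the first assertion.

A colimit of epimorphisms is an epimorphism, and a functor factors through it if and only if all its restrictions factor. Since maps of arrows preserve vertical cells, the second assertion follows. ∎

**Lemma 2.6.** *If $p$ is a functor between globes, then $(p,[1])$ is good.*

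*Proof.* Suppose first that $p:\mathbf D_m\to\mathbf D_n$ is constant. The fibre of $\mathbf D_n\otimes[1]\to\mathbf D_n$ over an object is $[1]$. Thus $\phi_{p,[1]}$ is $\mathbf D_m\otimes[1]\to\mathbf D_m\times[1]$, and Proposition 1.3(3) applies.

Otherwise $p=[q,1]$ for a functor $q:X\to X'$ between smaller globes, and $(q,[1])$ is good by induction. By Proposition 1.4, we may pull back along $p$ the colimit presenting $[X',1]\otimes[1]$. This presents the codomain of $\phi_{p,[1]}$ as the colimit of
$$[1]\vee[X,1]\leftarrow[X,1]\to[X\times_{X'}(X'\otimes[1]),1]\leftarrow[X,1]\to[X,1]\vee[1].$$
Hence $\phi_{p,[1]}$ is a pushout of $[\phi_{q,[1]},1]$. By Lemma 1.10(1), it is the localization at the cells $[x,1]\otimes e_1$ with $x$ vertical for $q$. These cells $[x,1]$ are vertical for $p$. ∎

**Lemma 2.7.** *If $p$ is exponentiable, then $(p,[1])$ is good.*

*Proof.* For $E\to\mathbf D_n$, both $E\otimes[1]$ and $E\times_{\mathbf D_n}(\mathbf D_n\otimes[1])$ preserve colimits in $E$, the second by Proposition 1.4. Lemmas 2.5 and 2.6 therefore settle the case of an arbitrary functor to a globe.

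Now let $p:E\to A$ be exponentiable. The arrow
$$(E\times_AT)\otimes[1]\to E\times_A(T\otimes[1])\tag{2.1}$$
preserves colimits in $T\in\mathrm{Cat}_{/A}$. Since $A$ is an iterated colimit of globes, Lemma 2.5 concludes the proof. ∎

**Lemma 2.8.** *If $p$ is exponentiable and $(p,B)$ is good, then $(p,B\otimes[1])$ is good.*

*Proof.* Let $p':E_B\to A\otimes B$ be the projection, which is exponentiable. We have
$$\phi_{p,B\otimes[1]}=\phi_{p',[1]}\circ(\phi_{p,B}\otimes[1]),$$
and both factors are epimorphisms.

Let $h:E\otimes B\otimes[1]\to Y$ be strict on the vertical cells. For $x$ vertical and $|\beta|>0$, it inverts $x\otimes\beta\otimes0$, $x\otimes\beta\otimes1$ and $x\otimes\beta\otimes e_1$. By Lemma 1.10(2), it induces $h':E_B\otimes[1]\to Y$. Let $s$ be the marking of $E_B$ consisting of the cells on which $h'$ is strict. By Lemma 2.7, it suffices to show that $s$ contains the vertical cells of $p'$.

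Call $T\to A\otimes B$ *admissible* if the vertical cells of $E\times_AT\to T$ are sent into $s$. By Lemma 2.7, this means that the restriction of $h'$ factors through the epimorphism (2.1). Admissible objects are therefore closed under colimits. Any object mapping to an admissible one is admissible. In particular, admissible cells are closed under composition and identities.

The object $A\otimes B$ is an iterated colimit of products of globes, whose cells are composites of atoms. It thus suffices to prove that every cell $a\otimes\beta$ is admissible. We use induction on $N=|a|+|\beta|$.

Suppose that $\beta$ is an object. Then $a\otimes\beta$ factors through $A\otimes\{\beta\}$. This is admissible because $h$ inverts $x\otimes\beta\otimes e_1$ for vertical $x$.

Suppose that $|\beta|>0$, and put $i=|a|<N$. The source and target of $a\otimes\beta$ are composites of atoms of smaller dimension, so they are admissible. The composite $\mathbf D_N\to A\otimes B\to A$ is the degeneracy $\mathbf D_N\to\mathbf D_i$ followed by $a$. The pullback of $p'$ along $a\otimes\beta$ is therefore
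$$(E\times_A\mathbf D_i)\times_{\mathbf D_i}\mathbf D_N\to\mathbf D_N .$$
A vertical $m$-cell is a pair $(x,c)$ with $c$ an identity. If $c$ lies in the source or target of $e_N$, the pair is sent into $s$. Otherwise $c$ is an iterated identity of $e_N$, so $m>N$, and Lemma 1.11 gives
$$(x,c)\simeq(x,c^+)\circ_i(x^-,c).$$
The first factor is vertical and lies over the boundary of $\mathbf D_N$. The second is an identity. Both are sent into $s$, and so is their composite. ∎

*Proof of Theorem 2.2.* As $p$ is exponentiable, $\phi_{p,B}$ preserves colimits in $B$. By Lemma 2.5, the objects $B$ with $(p,B)$ good are closed under colimits. They include $\mathbf D_0$. If they include $\mathbf D_n$, then they include $\mathbf D_n\otimes[1]$ by Lemma 2.8, and hence $\mathbf D_{n+1}$ by Proposition 1.3(2). So every pair $(p,B)$ is good. The "only if" part is the first assertion of Lemma 2.5. ∎

## 3. Lax Grothendieck construction

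### 3.1. The fully lax case

An $(\infty,\omega)$-category $C$ is determined by the functor $(b,n)\mapsto\mathrm{Hom}([b,n],C)$ on $(\Theta\times\Delta)^{op}$ [Lou24, §2.2.1].

**Definition 3.1.** Let $\underline{\mathrm{LCart}}_\otimes(A)$ be the functor whose value on $(b,n)$ is
$$\mathrm{Hom}([n],\mathrm{Fib}(A\otimes b))\times_{\prod_{k\le n}\tau_0\mathrm{Fib}(A\otimes b)}\prod_{k\le n}\tau_0\mathrm{Fib}(A),$$
where $\tau_0$ is the maximal subgroupoid. Its points are fibrations $E^0,\dots,E^n$ over $A$ together with functors $E^0_b\to\dots\to E^n_b$ over $A\otimes b$.

For $E,E'$ over $A$, define $\mathrm{Map}_\otimes(E,E')$ by
$$\mathrm{Hom}(B,\mathrm{Map}_\otimes(E,E'))=\mathrm{Hom}_{/A}(E\otimes B,E'),$$
where $E\otimes B$ lies over $A$ through its projection to $E$. The *Gray composite* of $u:E\otimes B\to E'$ and $v:E'\otimes B'\to E''$ is $v\circ(u\otimes B')$.

**Theorem 3.2.** *The functor $\underline{\mathrm{LCart}}_\otimes(A)$ is an $(\infty,\omega)$-category, and there is an equivalence*
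$$\textstyle\int:\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)\simeq\underline{\mathrm{LCart}}_\otimes(A),$$
*natural in $A$. For $F,G:A\to\underline\omega$, there is a cartesian square*
$$\begin{array}{ccc}
\hom_{\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)}(F,G)&\longrightarrow&\mathrm{Map}_\otimes(\int F,\int G)\\
\downarrow&&\downarrow\\
\prod_a\underline{\mathrm{Hom}}(Fa,Ga)&\longrightarrow&\prod_a\underline{\mathrm{Hom}}_\otimes(Fa,Ga),
\end{array}$$
*where $a$ runs over representatives of the objects of $A$. The horizontal maps are monomorphisms, and the upper one sends composites to Gray composites.*

*Proof.* By Proposition 1.3(2), we have, naturally in $A$, $b$ and $n$,
$$\mathrm{Hom}(A\otimes[b,n],\underline\omega)\simeq\mathrm{Hom}((A\otimes b)\otimes[n],\underline\omega)\times_{\prod_k\mathrm{Hom}(A\otimes b,\underline\omega)}\prod_k\mathrm{Hom}(A,\underline\omega).$$
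Theorem 1.7, applied to $A\otimes b$ and to $A$, identifies the right side with Definition 3.1. This proves the first assertion.

Put $E=\int F$ and $E'=\int G$. Taking $n=1$ gives
$$\mathrm{Hom}(B,\hom(F,G))\simeq\mathrm{Hom}_{/A\otimes B}(E_B,E'_B)\simeq\mathrm{Hom}_{/A}(E_B,E')$$
for $B\in\Theta$. This extends to all $B$, since $E_B$ preserves colimits in $B$. Precomposition with $\phi_{p,B}$ defines the upper map of the square. Theorem 2.2, applied to $E\to A$ and to each $Fa\to1$, shows that the horizontal maps are monomorphisms. Corollary 2.3 says that the square is cartesian.

Finally, let $u$ and $v$ be families of cells indexed by $B$ and $B'$, with images $\bar u:E\otimes B\to E'$ and $\bar v:E'\otimes B'\to E''$. Their composite, restricted along $B\otimes B'\to B\times B'$, is obtained by pulling both back to $A\otimes B\otimes B'$ and composing. The resulting functor
$$E\otimes B\otimes B'\to E_{B\otimes B'}\xrightarrow{u}E'_{B\otimes B'}\to E'_{B'}$$
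has the same components in $E'$ and in $A\otimes B'$ as $\phi\circ(\bar u\otimes B')$. Composing with $v$ gives $\bar v\circ(\bar u\otimes B')$. ∎

**Remark 3.3.** The equivalence in Theorem 3.2 is an equivalence of $(\infty,\omega)$-categories. The last assertion concerns hom objects and binary composition. We do not construct, or use, a coherent Gray-enriched functor to the slice over $A$.

### 3.2. The partially lax case

**Definition 3.4.** Let $\mathbf t=(t^1,t^2,\dots)$ be any sequence of markings of $A$. Let $\underline{\mathrm{Hom}}_{\mathbf t}(A,C)\subset\underline{\mathrm{Hom}}_\otimes(A,C)$ be the subobject whose $B$-points are the functors $A\otimes B\to C$ that invert $a\otimes\beta$ whenever $|\beta|=k\geq1$ and $a\in t^k$. It exists by Lemmas 1.8 and 1.9.

**Theorem 3.5.** *The equivalence of Theorem 3.2 identifies $\underline{\mathrm{Hom}}_{\mathbf t}(A,\underline\omega)$ with the subcategory $\underline{\mathrm{LCart}}_{\mathbf t}(A)$ described as follows. Its objects are all fibrations over $A$. The $B$-points of its hom from $E$ to $E'$ are the functors $h:E\otimes B\to E'$ over $A$ such that:*

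1. *for every object $b$ of $B$, the functor $h(-\otimes b)$ preserves the cartesian cells over $t^1$;*
2. *for $k\geq2$, the functor $h$ inverts $x\otimes\beta$ whenever $|\beta|=k-1$ and $x$ lies over $t^k$.*

Condition (2) includes strictness on the vertical cells, because markings contain the identities. The theorem follows by applying Theorem 1.7 to each object of $B$, and the next lemma to each cell of $B$ of positive dimension.

**Lemma 3.6.** *Let $k\geq2$, and let $\alpha:A\otimes\mathbf D_k\to\underline\omega$ correspond to $h:E\otimes\mathbf D_{k-1}\to E'$. Let $a$ be an $m$-cell of $A$, with $m>0$. Then $\alpha$ inverts $a\otimes e_k$ if and only if $h$ inverts $x\otimes e_{k-1}$ for every $m$-cell $x$ over $a$.*

*Proof.* By naturality, we may take $A=\mathbf D_m$ and $a=e_m$. Put
$$Z=\mathbf D_m\otimes\mathbf D_{k-1},\qquad N=m+k-1,\qquad\gamma=e_m\otimes e_{k-1}.$$
The object $\mathbf D_m\otimes\mathbf D_k$ is obtained from $Z\otimes[1]$ by collapsing both ends to $\mathbf D_m$. Let $\alpha':Z\otimes[1]\to\underline\omega$ be the restriction of $\alpha$. By Lemmas 1.8 and 1.9, $\alpha$ inverts $e_m\otimes e_k$ if and only if $\alpha'$ inverts $\gamma\otimes e_1$. By Theorem 1.7, this holds if and only if the corresponding functor $E\times_AZ\to E'\times_AZ$ preserves the cartesian cells over $\gamma$.

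Since $N>m$, the image of $\gamma$ in $A$ is an identity. The cartesian cells over $\gamma$ are therefore the pairs $(y,\gamma)$ in which $y$ is an identity. So the condition says that the induced functor $u:E\times_AZ\to E'$ inverts all these pairs. We have $h=u\circ\phi$.

For an $m$-cell $x$ over $e_m$, the cell $\phi(x\otimes e_{k-1})$ is such a pair, with $y$ the iterated identity of $x$. This proves one implication. Conversely, Lemma 1.11 gives
$$(y,\gamma)\simeq(y,\gamma^+)\circ_m(y^-,\gamma).$$
The first factor is an identity. The second is $\phi(x\otimes e_{k-1})$, where $x$ is the $m$-source of $y$. This proves the other implication. ∎

We write $\sharp$ for the marking consisting of all cells, and $\flat$ for the marking consisting of the identities.

**Corollary 3.7.** *Let $I=(A,t)$ be a $\mathbf U$-small marked $(\infty,\omega)$-category, and put $\mathbf t=(t,\sharp,\sharp,\dots)$. Then $\underline{\mathrm{LCart}}_{\mathbf t}(A)$ is Loubaton's $\underline{\mathrm{LCart}}^c_{\mathbf U}(I)$. By his theorem, it follows that $\underline{\mathrm{Hom}}_\ominus(I,\underline\omega)\simeq\underline{\mathrm{Hom}}_{\mathbf t}(A,\underline\omega)$.*

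*Proof.* The value of $\underline{\mathrm{LCart}}^c_{\mathbf U}(I)$ on $(b,n)$ consists of chains $E^0\times b\to\dots\to E^n\times b$ over $I\times b^\flat$ [Lou24, §3.2.6]. Pullback along $A\otimes b\to A\times b$ gives a functor to $\underline{\mathrm{LCart}}_\otimes(A)$ that is an equivalence on objects.

By Theorem 2.2 for $E\to1$, condition (2) of Theorem 3.5 says that $h$ factors, uniquely, through $E\times B$. By Lemma 1.11 with $i=0$, condition (1) says that this factorization preserves the marked cells over $I\times B^\flat$. The functor is therefore an equivalence onto $\underline{\mathrm{LCart}}_{\mathbf t}(A)$. ∎

The markings also allow an arbitrary target. Write $C^t$ for $C$ with its $1$-cells reversed.

**Corollary 3.8.** *Let $C$ be locally $\mathbf U$-small. Let $v$ be the marking of $C^t\times A$ by the cells that are vertical over $A$, and put $\mathbf v=(v,v,\dots)$. Then*
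$$F\mapsto\textstyle\int\hom_C(-,F-)$$
*is a fully faithful functor $\underline{\mathrm{Hom}}_\otimes(A,C)\to\underline{\mathrm{LCart}}_{\mathbf v}(C^t\times A)$.*

*Proof.* Put $\widehat C=\underline{\mathrm{Hom}}(C^t,\underline\omega)$. Theorem 2.2 for $C^t\times A\to A$ gives
$$\underline{\mathrm{Hom}}_\otimes(A,\widehat C)\simeq\underline{\mathrm{Hom}}_{\mathbf v}(C^t\times A,\underline\omega).$$
The Yoneda embedding is fully faithful [Lou24, §4.2.1], so a functor $A\otimes B\to\widehat C$ factors through $C$ if and only if it does so on objects. Hence $\underline{\mathrm{Hom}}_\otimes(A,C)\to\underline{\mathrm{Hom}}_\otimes(A,\widehat C)$ is fully faithful. We conclude by Theorem 3.5. ∎

## 4. Optimality

### 4.1. Cells

In this subsection, $A$ is $\mathbf U$-small. We regard $\underline{\mathrm{Hom}}_\ominus(A^\flat,\underline\omega)$ as a subcategory of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$ through Corollary 3.7.

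**Proposition 4.1.** *The following are equivalent.*

1. *$A$ is an $\infty$-groupoid.*
2. *$\underline{\mathrm{Hom}}_\ominus(A^\flat,\underline\omega)$ is the whole of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$.*
3. *The functor $\mathrm{cst}:\underline\omega\to\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$ has a left or a right adjoint.*

*Proof.* Under (1), all markings of $A$ coincide and $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)=\underline{\mathrm{Hom}}(A,\underline\omega)$. This gives (2), and (3) follows from the existence of Kan extensions [Lou24, §4.2.2].

Put $Y=[A,1]$. By Theorem 3.2, $\hom(\mathrm{cst}\,1,\mathrm{cst}\,Y)\simeq\underline{\mathrm{Hom}}_\otimes(A,Y)$. The quotient map $A\otimes[1]\to Y$ thus defines a $2$-cell $\xi$ of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$. This map inverts $a\otimes e_1$ exactly when $[a,1]$ is invertible, that is, when $a$ is invertible. So $\xi$ belongs to $\underline{\mathrm{Hom}}_\ominus(A^\flat,\underline\omega)$ only if (1) holds. Hence (2) implies (1).

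Under (3), $\xi$ is a constant $2$-cell whiskered by a unit or a counit. Constant cells and all $1$-cells belong to $\underline{\mathrm{Hom}}_\ominus(A^\flat,\underline\omega)$, so $\xi$ does too. ∎

In particular, the functor $\mathrm{cst}$ for the Gray product cannot in general be used to define lax limits and colimits. This is consistent with the use of $\ominus$ for that purpose in [Lou24].

Let $v:E\otimes B'\to E'$ and $u:T\otimes B\to E$ be functors over $A$. We say that $v$ *satisfies interchange* with $u$ if their Gray composite $T\otimes B\otimes B'\to E'$ factors through $T\otimes(B\times B')$. A law of this kind singles out $(\infty,\omega)$-categories among Gray-enriched categories in [GH25].

**Proposition 4.2.** *Let $E$ and $E'$ be fibrations. The following are equivalent.*

1. *$v$ is strict on the cells of the fibres of $E$.*
2. *$v$ satisfies interchange with every $u$.*
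3. *$v$ satisfies interchange with every $u$ that factors through $T\times B$, where $T$ is a fibration.*

Thus no further cell of $\mathrm{Map}_\otimes(E,E')$ can be added to $\underline{\mathrm{LCart}}_\otimes(A)$ without losing the interchange law.

*Proof.* Under (1), $v$ factors through $E\times_A(A\otimes B')$ by Corollary 2.3. The induced functor from $T\otimes B\otimes B'$ to this pullback has components
$$T\otimes B\otimes B'\to T\otimes B\to E,\qquad T\otimes B\otimes B'\to T\otimes B'\to A\otimes B'.$$
Both factor through $T\otimes(B\times B')$, compatibly over $A$. This proves (2), which implies (3).

Assume (3), and let $a$ be an object of $A$. By Theorem 1.6(3), the inclusion of the fibre $E_a$ extends to a functor $A_{a/}\times E_a\to E$ over $A$. Take $T=A_{a/}$ and $B=E_a$, and restrict the Gray composite to the object $\mathrm{id}_a$ of $T$. It follows that $E_a\otimes B'\to E'$ factors through $E_a\times B'$. ∎

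### 4.2. Objects

One may hope to reach a larger class of functors by replacing $\underline\omega$ with another target $\Omega$. The next theorem rules this out. It involves only the underlying $(\infty,1)$-category $\tau_1\underline{\mathrm{Hom}}_\otimes(A,\Omega)$, whose nerve is $[n]\mapsto\mathrm{Hom}(A,\Omega^{[n]})$. So it applies equally to $\ominus$.

**Theorem 4.3.** *Let*
$$\Phi_A:\tau_1\underline{\mathrm{Hom}}_\otimes(A,\Omega)\to\mathrm{Cat}_{/A}$$
*be functors, natural in $A\in\mathrm{Cat}$ with respect to pullback, whose values have $\mathbf U$-small fibres.*

1. *Every $\Phi_A(F)$ is a fibration.*
2. *Suppose that every $\Phi_A$ is fully faithful. Then the functor $u:\Omega\to\underline\omega$ classifying $\Phi_\Omega(\mathrm{id})$ is fully faithful. The image of $\Phi_A$ consists of the fibrations whose fibres lie in the image of $u$.*

Conversely, every full subcategory of $\underline\omega$ gives such a family, by Theorem 1.7. The proof adapts Street's description of fibrations as algebras [Str] and the simplicial resolution of [Lou24, §4.1.2].

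*Proof.* Put $U=\Phi_\Omega(\mathrm{id})$, so that $\Phi_A(F)\simeq F^*U$.

(1) Consider the left fibration over $\mathrm{Cat}_{/A}$ whose objects are functors to $A$ equipped with a section. Let $\mathcal M(A)$ be its pullback along $\Phi_A$. This is functorial in $A$. An $n$-simplex of $\mathcal M(A)$ is a functor $A\to\Omega^{[n]}$ together with a lift to $U$ of its initial vertex. By the Yoneda lemma, we obtain a map of simplicial objects $M_\bullet\to\Omega^{[\bullet]}$ in $\mathrm{Cat}$ with
$$M_n\simeq U\times_\Omega\Omega^{[n]},$$
where the fibre product uses the initial vertex.

Define a simplicial marked $(\infty,\omega)$-category by
$$P_n=M_n^\flat\times_{(\Omega^\sharp)^{[n]^\sharp}}(\Omega^\sharp)^{[n+1]^\sharp}.$$
It lies over $\Omega^\sharp$ through the vertex $n+1$. Since $[n+1]=[n]\amalg_{\{n\}}[1]$, we have
$$P_n\simeq M_n^\flat\times_{\Omega^\sharp}(\Omega^\sharp)^{[1]^\sharp}.$$
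By Theorem 1.6(3) and (4), $\operatorname{colim}P_\bullet$ is a left cartesian fibration over $\Omega^\sharp$.

Forgetting the marking preserves limits and colimits, and sends $P_\bullet$ to the décalage $M_{\bullet+1}$. This is split, with colimit $M_0=U$. So $U\to\Omega$ is a fibration, and so are its pullbacks.

(2) Let $\mu:M_1=U\times_\Omega\Omega^{[1]}\to U$ be the target face. It determines the effect of $\Phi$ on morphism spaces: for $\alpha:F\to G$, the functor $\Phi_A(\alpha):F^*U\to G^*U$ is the pullback of $\mu$ along $\alpha:A\to\Omega^{[1]}$.

By the proof of (1), $\mu$ underlies the marked map $P_0\to\operatorname{colim}P_\bullet$, and it restricts to the identity on $U$. As $P_0$ is the free left cartesian fibration on $U$, these two properties determine $\mu$ up to homotopy over $\Omega$.

The family $\Phi'_A(F)=\int uF$ has the same $U$, and hence the same $\mu$. So $\Phi'_A$ is fully faithful as well. By Theorem 1.7, composition with $u$ induces equivalences on spaces of lax transformations. For the constant functors at objects $x$ and $y$, Proposition 1.3(2) then gives
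$$\mathrm{Hom}(A,\hom_\Omega(x,y))\simeq\mathrm{Hom}(A,\hom_{\underline\omega}(ux,uy))$$
for every $A$. Thus $u$ is fully faithful. The description of the image follows from $\Phi_A(F)\simeq\int uF$. ∎

We finish with the cells that are not strict on the fibres. The analogue for functors preserving cartesian cells is part of the enriched straightening theorem of [GH26].

**Corollary 4.4.** *Let $B$ be $\mathbf U$-small. There is an endofunctor $G\mapsto G^B$ of $\underline{\mathrm{Hom}}_\otimes(A,\underline\omega)$, with $G^B(a)=G(a)^B$, such that*
$$\mathrm{Hom}\big(B,\mathrm{Map}_\otimes(\textstyle\int F,\int G)\big)$$
*is equivalent to the space of lax transformations $F\to G^B$.*

*Proof.* The endofunctor $-\otimes B$ of $\mathrm{Cat}_{/A}$ has the right adjoint $R_A(E)=E^B\times_{A^B}A$, which is natural in $A$ with respect to pullback. Apply Theorem 4.3(1) to $\Phi_A=R_A\circ\int$. It shows that $R_{\underline\omega}(\int\mathrm{id})$ is a fibration, whose fibre over $X$ is $X^B$.

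Let $\rho:\underline\omega\to\underline\omega$ classify this fibration, and put $G^B=\rho G$. Then $R_A(\int G)\simeq\int G^B$, and so
$$\textstyle\mathrm{Hom}_{/A}(\int F\otimes B,\int G)\simeq\mathrm{Hom}_{/A}(\int F,\int G^B).$$
By Theorem 1.7, the right side is the space of lax transformations $F\to G^B$. ∎
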